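# A short proof of the h-principle for horizontal knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Aguinaga and del Pino proved the parametric h-principle for regular horizontal knots in bracket-generating distributions of constant growth, in dimension at least four. We give a short proof, which also removes the constant growth hypothesis. It reduces embeddedness, in families of any dimension, to general position for a single curve.

## 1. Introduction

Let $M$ be a smooth $n$-manifold. Let $D\subset TM$ be a smooth subbundle of rank $q$ that is *bracket-generating*: its sections and their iterated brackets span every tangent space. A curve is *horizontal* if it is tangent to $D$. A horizontal path is *regular* if the endpoint map, defined on horizontal paths with the same initial point, is a submersion at that path. A loop $S^1=\mathbb R/\mathbb Z\to M$ is regular if it is regular as a path on $[0,1]$.

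Let $\mathrm{Emb}^r(M,D)$ be the space of regular horizontal embedded loops. Let $\mathrm{Emb}^f(M,D)$ be the space of pairs $(\gamma,(F_s)_{s\in[0,1]})$, where $\gamma$ is an embedded loop and $F_s$ is a path of nowhere zero vector fields along $\gamma$, with $F_0=\gamma'$ and $F_1$ horizontal. We use the $C^\infty$ topology.

**Theorem.** *If $n\ge4$, the inclusion*
$$\mathrm{Emb}^r(M,D)\to\mathrm{Emb}^f(M,D),\qquad \gamma\mapsto(\gamma,F_s\equiv\gamma'),$$
*is a weak homotopy equivalence.*

**Previous results.** The case of contact structures of dimension at least five is classical [Gr, EM]. The Engel case is due to Casals and del Pino [CP]. The statement fails in dimension three [Be], and regularity is imposed because of rigid curves [BH].

For distributions of constant growth, the theorem is the main result of Martínez-Aguinaga and del Pino [MP, Theorem 1.4]. I know of no other proof in that generality. Their proof constructs an embedded model curve for each iterated bracket, by induction on its length. It then estimates the displacement produced by these models in adapted charts and assembles them into "controllers". Their companion theorems on immersions and transverse curves are not treated here.

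**What is new.** The proof below needs no models for brackets, commutator estimates, adapted charts or case distinction on the rank. It also makes no assumption on the growth vector.

We place each knot in a tube foliated by the orbits of a horizontal vector field. We then deform it into a staircase, which follows orbits and occasionally jumps from one to another. Each jump is replaced by a quick ride along a horizontal *track*. One track serves an open set of parameters. For an $m$-dimensional family, these open sets can be coloured with $m+1$ colours, and different colours work in disjoint parts of the tube. The hypothesis $n\ge4$ is used only once, to put a single track in general position.

**Tools and credits.** We use elementary differential topology and ODE theory, together with the Chow–Rashevskii theorem [Mo, Ch. 2]: *if $X_1,\dots,X_q$ frame a bracket-generating distribution on a connected manifold, then any two points are joined by a finite concatenation of orbit segments of the fields $\pm X_i$.*

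Section 4.1 is an explicit case of Gromov's convex integration argument for directed embeddings [Gr, EM], which is also the starting point of [MP]. Genericity results like Lemma 2 are known [So, PS, Bh]. Our proof of that lemma is an elementary version of Malliavin's argument that rough controls are nonsingular; see [GS]. The partition of unity in Section 6 is used in the spirit of Thurston's fragmentation; see [Na].

**Conventions.** Families are continuous in the $C^\infty$ topology, and a *compact family* has a compact parameter space. We embed $M$ in some $\mathbb R^d$ and use the induced metric. Note that $q\ge2$. Fix a smooth nondecreasing function $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$.

## 2. Regular curves

Let $X_0,\dots,X_r$ be horizontal vector fields spanning $D$ on an open set. Consider trajectories of
$$\dot x=X_0(x)+\sum_{i=1}^r u_i(t)X_i(x),\qquad t\in[a,b],\tag{1}$$
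with continuous *control* $u$. Let $\Phi_t:T_{x(t)}M\to T_{x(b)}M$ be the linearised flow. A variation $v$ of the control moves the endpoint, to first order, by
$$\int_a^b\sum_{i=1}^r v_i(t)\,\Phi_tX_i(x(t))\,dt.\tag{2}$$
Allowing the coefficient of $X_0$ to vary as well gives the usual criterion [Mo, Ch. 5]:

> $x$ is regular if and only if the spaces $\Phi_tD_{x(t)}$ span $T_{x(b)}M$.

We take this as the definition when $u$ is only continuous. Regularity is open in the fields, in the initial point, and in the control with its $C^0$ norm. A path containing a regular subpath is regular.

Call the system (1) *free* if $X_1,\dots,X_r$ already span $D$. Call it *fibred* if there is a map $\tau$ to $S^1$ with $d\tau(X_0)=1$ and $d\tau(X_i)=0$ for $i\ge1$.

**Lemma 1 (steering).** *Take a compact family of free systems, each with a regular orbit $x:[a,b]\to M$ of $X_0$. There is a finite-dimensional space $W$ of smooth controls, compactly supported in $(a,b)$, with the following property.*

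*For $(y,y',w)$ in a uniform neighbourhood of $(x(a),x(b),0)$ in $M\times M\times C^0$, there is $v\in W$ such that the control $w+v$ steers $y$ to $y'$. It depends continuously on all the data and vanishes at $(x(a),x(b),0)$.*

*The same holds for fibred systems, provided $y$ and $y'$ lie in the $\tau$-fibres of $x(a)$ and $x(b)$.*

*Proof.* In the free case, the vectors (2) fill $T_{x(b)}M$. In the fibred case they lie in $\ker d\tau$. They fill it, because $\Phi_tX_0=X_0(x(b))$ contributes only one dimension to the span of the $\Phi_tD$.

By density and compactness, a single finite-dimensional $W$ gives this surjectivity for the whole family. Apply the implicit function theorem on the orthogonal complement, in $W$, of the kernel of (2). ∎

**Lemma 2 (making curves regular).** *Take a compact family of trajectories of systems (1), with smooth controls, on intervals of positive length. There is an arbitrarily $C^0$-small smooth $w:\mathbb R/\mathbb Z\to\mathbb R^r$ such that adding $w$ to the controls, while keeping the initial points, makes all the trajectories regular.*

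*Proof.* By openness and compactness, it suffices to find a continuous $w$ and then approximate it. Choose distinct points $t_{ij}\in\mathbb R/\mathbb Z$, for $1\le i\le r$ and $j\ge1$, such that $\{t_{ij}\}_j$ is dense for each $i$. For small $\epsilon>0$ put
$$w_i(t)=\epsilon\sum_j2^{-j}\,|\sin\pi(t-t_{ij})|.$$
One-sided derivatives can be taken termwise. Thus the derivative of $w_i$ jumps exactly at the points $t_{ij}$, $j\ge1$.

Consider a trajectory with control $u+w$, where $u$ is smooth. Let $p$ be a covector annihilating every $\Phi_tD$. For a smooth vector field $Y$, the function $h_Y(t)=p(\Phi_tY(x(t)))$ is $C^1$, and
$$\dot h_Y=h_{[X_0,Y]}+\sum_{i=1}^r(u_i+w_i)\,h_{[X_i,Y]}.$$
Suppose $h_Y\equiv0$. Then the right side vanishes identically, so its derivative has no jump at $t_{ij}$. This forces $h_{[X_i,Y]}(t_{ij})=0$. By density, $h_{[X_i,Y]}\equiv0$ for $i\ge1$, and the equation then gives the same for $i=0$.

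We have $h_{X_i}\equiv0$ for all $i$. By induction, $p$ annihilates all iterated brackets of the $X_i$ at $x(b)$. Hence $p=0$. ∎

## 3. Tracks

**Lemma 3.** *Let $U\subset\mathbb R^n$ be open and contractible, with $n\ge4$. Let $D$ be a bracket-generating distribution on $U$ containing $e=\partial/\partial x_n$, and let $\Sigma$ be a compact interval. Every continuous $z:\Sigma\to U$ can be uniformly approximated by a smooth horizontal curve $c$ such that, for some $\kappa>0$,*
$$|\ell e+c(s')-c(s)|\ \ge\ \kappa\,(\ell+s'-s)\qquad\text{for all }\ell\ge0\text{ and }s\le s'.\tag{3}$$

We call $c$ a *track*. By (3), one can arrive along $e$, follow any piece of $c$, and leave along $e$, without creating a double point.

*Proof.* Let $R=\{-\ell e:\ell\ge0\}$. Put
$$Q(s,s')=\frac{c(s')-c(s)}{s'-s},\qquad Q(s,s)=c'(s).$$
It suffices to make $Q$ avoid $R$. Then $(1-\lambda)e+\lambda Q(s,s')$ never vanishes for $\lambda\in[0,1]$, and we take $\kappa$ to be its least norm.

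*Tangents.* Choose a frame $X_1=e,X_2,\dots,X_q$ of $D$, and set $X_0=0$. The Chow–Rashevskii theorem, applied in small balls along $z$, gives a piecewise smooth horizontal curve close to $z$. Reparametrise it to stop to infinite order at its corners. It is then a trajectory with a smooth control $u$.

Let $f_1,f_2$ be the first two basis vectors of $\mathbb R^q$. Choose $\Lambda>2\max|u_2|$, and put
$$u^N=f_1+2\cos^2(Ns)\,(u-f_1)+\Lambda\cos(Ns)\,f_2.$$
The second component vanishes only where $\cos Ns=0$, and there $u^N=f_1$. So the velocity of the corresponding trajectory avoids $R$. Moreover,
$$u^N-u=\cos(2Ns)(u-f_1)+\Lambda\cos(Ns)f_2.$$
By the Riemann–Lebesgue lemma and Gronwall's inequality, these trajectories converge uniformly to that of $u$ as $N\to\infty$. Let $c$ be one of them, with $N$ large.

*Secants.* There is $\eta>0$ such that $Q(s,s')\notin R$ whenever $0\le s'-s\le\eta$, both for $c$ and for all curves $C^1$-close to it. Cut $\Sigma$ into intervals of length at most $\eta/2$. Apply Lemma 2 to the trajectories of $u^N$ over these intervals that start near $c$. After a $C^1$-small change, $c$ is then regular on each interval.

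On each interval choose finitely many compactly supported control variations that move its endpoint in all directions. Let $W$ be the span of all these variations. For small $v\in W$, let $c_v$ be the perturbed trajectory with the same initial point.

If $s'-s\ge\eta$, then $[s,s']$ contains one of the intervals. The variations supported there fix $c(s)$ and move $c(s')$ in all directions. So $v\mapsto c_v(s')-c_v(s)$ is a submersion on a neighbourhood of $0$, which by compactness can be chosen independent of $s,s'$. Therefore
$$\{(v,s,s'):\ v\text{ small},\ s'-s>\eta,\ c_v(s')-c_v(s)\in\mathbb Re\}$$
is a manifold with corners, of dimension
$$\dim W+2-(n-1)<\dim W.$$
Its projection to $W$ has measure zero. For any small $v$ outside that projection, $c_v$ is the required curve. ∎

## 4. Preparing a family

Define $\mathcal F$ like $\mathrm{Emb}^f(M,D)$, but require only that $F_1$ be nowhere perpendicular to $D$. The inclusion $\mathrm{Emb}^f(M,D)\subset\mathcal F$ is a homotopy equivalence: an inverse appends the segment from $F_1$ to its orthogonal projection on $D$. We write $[\gamma,F]$ for the element with $F_s=(1-s)\gamma'+sF$, whenever it belongs to $\mathcal F$.

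Let $K$ be the closed $m$-ball, $m\ge0$. To prove the theorem, we must deform any map of pairs
$$(K,\partial K)\to(\mathcal F,\mathrm{Emb}^r(M,D)),\qquad k\mapsto(\gamma_k,F_{k,s}),$$
through maps of pairs, into $\mathrm{Emb}^r(M,D)$. We may assume that the map is radially constant on a collar of $\partial K$.

### 4.1. Removing the formal data

We first arrange that $F_{k,s}\equiv\gamma_k'$, so that $\gamma_k$ is nowhere perpendicular to $D$.

*A corrugation.* Let $\gamma$ be an embedded loop that is nowhere perpendicular to a distribution $E$ of rank $q\ge2$. We construct a $C^0$-small isotopy, through such loops, to a loop making an angle less than $\pi/4$ with $E$.

Write $\gamma'=h+\nu$, with $0\ne h\in E$ and $\nu\perp E$. Let $Y_1(t),\dots,Y_d(t)$ be the orthogonal projections of the standard basis of $\mathbb R^d$ onto $E_{\gamma(t)}\cap h(t)^\perp$. Put
$$Y(t,\theta)=\sum_{j=1}^d\cos(2\pi j\theta)\,Y_j(t),\qquad g=\frac{2|Y|^2}{q-1}.$$
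As functions of $\theta$, $Y$ has mean $0$ and $g$ has mean $1$. Choose a constant $\Lambda$ with $g|\nu|\le\Lambda|Y|$. For $\lambda\in[0,1]$ and a large integer $N$, define
$$\Gamma(t,\theta)=\int_0^\theta\big(\Lambda Y+(g-1)\nu\big)\,d\theta',\qquad
\gamma^\lambda(t)=\exp_{\gamma(t)}\Big(\frac\lambda N\,\Gamma(t,Nt)\Big).$$
Since $\Gamma$ is periodic in $\theta$, the loop $\gamma^\lambda$ is $O(1/N)$-close to $\gamma$. In $\mathbb R^d$ we have
$$(\gamma^\lambda)'=h+\lambda\Lambda Y+(1-\lambda+\lambda g)\nu+O(1/N).$$

This velocity is bounded independently of $N$, and its inner product with $h$ is $|h|^2+O(1/N)$. So $\gamma^\lambda$ is nowhere perpendicular to $E$. Also, $\langle\gamma^\lambda(t),h(t_0)\rangle$ is strictly increasing for $|t-t_0|\le\eta$, where $\eta>0$ is independent of $t_0$, $\lambda$ and large $N$. Points further apart in $S^1$ have distinct images by $C^0$-closeness. Hence $\gamma^\lambda$ is embedded.

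Finally, $g|\nu|<|h+\Lambda Y|$, so $\gamma^1$ makes an angle less than $\pi/4$ with $E$. The same $\Lambda$ and $N$ work for a compact family of pairs $(\gamma,E)$.

*Iteration.* Choose automorphisms $A_{k,s}$ of $TM$, over a closed tubular neighbourhood of $\gamma_k$, such that
$$A_{k,0}=\mathrm{id},\qquad A_{k,s}\gamma_k'=F_{k,s},$$
and $A_{k,s}=\mathrm{id}$ for $k$ in the collar. To construct them along $\gamma_k$, compose the maps $\xi\mapsto\xi+\langle\xi,F_s\rangle(F_{s'}-F_s)/|F_s|^2$ over short steps from $s$ to $s'$. Then extend by radial parallel transport.

Let $E_{k,s}=A_{k,s}^*D$, where $*$ denotes the adjoint. An embedded loop $\gamma$ in this neighbourhood that is nowhere perpendicular to $E_{k,s}$ defines the point
$$\big(\gamma,(A_{k,s's}\,\gamma')_{s'\in[0,1]}\big)\in\mathcal F.$$
Our family is given by $\gamma=\gamma_k$ and $s=1$, and we want to reach $s=0$.

By compactness, a vector making an angle less than $\pi/4$ with $E_{k,s}$ stays non-perpendicular while $s$ decreases by a fixed small amount. Choose $\chi:K\to[0,1]$ equal to $0$ near $\partial K$ and to $1$ outside the collar. Alternately corrugate, up to $\lambda=\chi(k)$, and decrease $s$ by that fixed amount. Where $\chi<1$ the decrease is also allowed, since $E_{k,s}=D$ there. After finitely many steps we reach $s=0$, and nothing has changed near $\partial K$.

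### 4.2. A horizontal flow around each knot

Let $\Omega_k$ be the tubular neighbourhood of $\gamma_k$ of a small radius $\varrho$, with normal projection $\tau_k:\Omega_k\to S^1$. Call the distance to its core the *height*. Every section of $\tau_k$ is an embedded loop.

Let $P$ be the orthogonal projection onto $D$. Along $\gamma_k$ we have $\nabla\tau_k=\gamma_k'/|\gamma_k'|^2$. So for small $\varrho$ we can define, on the closure of $\Omega_k$,
$$X_0=\frac{P\nabla\tau_k}{|P\nabla\tau_k|^2}.$$
Then $d\tau_k(X_0)=1$, and $X_0=\gamma_k'$ along $\gamma_k$ if $\gamma_k$ is horizontal. Linear interpolation deforms our family, relative to $\partial K$, to $[\gamma_k,X_0]$.

Let $X_1,\dots,X_d$ be the projections of the standard basis of $\mathbb R^d$ onto $D\cap\ker d\tau_k$. We now have a fibred system (1) for each $k$. Make the following choices in order.

1. Choose $L\ge3$ so that, along trajectories with $|u|\le1$, the height changes by less than $\varrho/4$ in time $1/L$. Divide $[0,1]$ into $L$ equal *cells*, and each cell into $8(m+1)$ equal *ticks*.
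2. Let $W$ be given by Lemma 1 for the regular orbits $\gamma_k|_{[0,1]}$, $k\in\partial K$.
3. Let $w$ be a very small control given by Lemma 2 for the following compact family: all trajectories over a tick, for all $k\in K$ and all controls $v\in W$ with $|v|\le1/2$, starting at height at most $\varrho/2$.

For $k\in\partial K$ and $\lambda\in[0,1]$, Lemma 1 gives a small $v_{k,\lambda}\in W$ such that $\lambda w+v_{k,\lambda}$ steers $\gamma_k(0)$ to itself. The resulting trajectory $\gamma_{k,\lambda}$ is a closed orbit of the smooth horizontal field
$$H_{k,\lambda}=X_0+\sum_{i=1}^d\big((\lambda w+v_{k,\lambda})_i\circ\tau_k\big)X_i.$$
It is a section of $\tau_k$, and it is regular by openness.

Regard these sections as small normal vector fields along $\gamma_k$. Extend them and the $v_{k,\lambda}$ to all $k\in K$ by a cutoff in the region where the family is radially constant. The same formula then defines $H_{k,\lambda}$ for all $k$. Since $d\tau_k$ equals $1$ on both $\gamma_{k,\lambda}'$ and $H_{k,\lambda}$, the family $[\gamma_{k,\lambda},H_{k,\lambda}]$ is a homotopy of maps of pairs.

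Rename its end $[\gamma_k,H_k]$, keeping the same tubes. Reparametrise $K$ so that all the data are again radially constant near $\partial K$.

Let $\beta_k^\sigma$ be the orbit of $H_k$ with $\beta_k^\sigma(\sigma)=\gamma_k(\sigma)$. Thus $\tau_k(\beta_k^\sigma(t))=t$. As $\gamma_k$ has height less than $\varrho/4$, we have achieved the following.

* **(A)** If $\sigma$ lies in a cell, then $\beta_k^\sigma$ is defined on that cell, has height less than $\varrho/2$ there, and is regular on each of its ticks.
* **(B)** For $k$ near $\partial K$, we have $\beta_k^\sigma=\gamma_k$ for all $\sigma$.

## 5. Switching between orbits

**Lemma 4.** *Let $J$ consist of four consecutive ticks in a cell $\Sigma$. Every $k_0\in K$ has a neighbourhood $V$ carrying a family of horizontal embeddings*
$$\alpha_k^{a,b}:J\to\Omega_k,\qquad k\in V,\quad a\le b\text{ in }\Sigma,$$
*with these properties:*

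1. *$\alpha_k^{a,b}$ equals $\beta_k^a$ near the left end of $J$ and $\beta_k^b$ near the right end;*
2. *$\alpha_k^{a,a}=\beta_k^a|_J$;*
3. *$\tau_k\circ\alpha_k^{a,b}$ maps the interior of $J$ into itself.*

We call such a family a *switch*.

*Proof.* Change time affinely, adjusting $\tau_k$ and $H_k$, so that $J=[-2,2]$. Let $B$ be the disc of points of height less than $\varrho/2$ in $\tau_{k_0}^{-1}(0)$. By the choice of $L$, flowing $B$ along $H_{k_0}$ gives a chart $U=B\times(-3,3)\subset\mathbb R^n$. In this chart,
$$H_{k_0}=e,\qquad\tau_{k_0}=x_n,\qquad\beta_{k_0}^\sigma(t)=z(\sigma)+te$$
for a path $z:\Sigma\to B\times\{0\}$.

Fix a small $\delta>0$. Lemma 3 gives a track $c$ with $|c-z|<\delta$, and its constant $\kappa$. Using a frame of $D$, write $c'(s)=C_s(c(s))$, where the $C_s$ are horizontal fields on $U$ depending smoothly on $s$. The number $\mu\in(0,1/4)$ and the neighbourhood $V$ below will be small in terms of all these choices.

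*The middle of the arc.* Put
$$\theta=\min\{1,(b-a)/\delta\},\qquad s(t)=a+\max\{0,b-a-\delta\}\,\psi(t/\mu).$$
Define the horizontal curve $x$ on $[-1,1]$ by
$$\dot x=H_k(x)+\dot s\,C_s(x),\qquad x(0)=(1-\theta)\beta_k^a(0)+\theta\,c(a).$$

If $b-a\le\delta$, then $\dot s=0$ and $x$ is an orbit of $H_k$. Otherwise $x(0)=c(a)$, and $\dot s$ is supported in $[0,\mu]$. On that interval,
$$\frac{d}{dt}\big(x-c(s)\big)=H_k(x)+\dot s\,\big(C_s(x)-C_s(c(s))\big).$$
Since $\dot s\ge0$ and $\int\dot s\le|\Sigma|$, Gronwall's inequality gives $|x-c(s)|=O(\mu)$ there, uniformly in $k,a,b$.

As $k\to k_0$, we have $H_k\to e$ on compact subsets of $U$ and $\beta_k^a(0)\to z(a)$. So in both cases, for small $\mu$ and $V$, the curve $x$ exists on $[-1,1]$ and satisfies
$$|\dot x-e-\dot s\,c'(s)|\le\tfrac\kappa2(1+\dot s),\qquad|x(t)-z(s(t))-te|<2\delta.\tag{4}$$
Integrate the first inequality from $t$ to $t'>t$, and apply (3) with $\ell=t'-t$. This gives
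$$|x(t')-x(t)|\ \ge\ \tfrac\kappa2\big(t'-t+s(t')-s(t)\big)\ \ge\ \tfrac\kappa2(t'-t).$$
Hence $x$ is an embedding.

*The two ends.* We have $s(-1)=a$ and $|s(1)-b|\le\delta$. By (4), taking $\delta$ and $V$ small makes $x(-1)$ and $x(1)$ as close as we wish to $\beta_k^a(-1)$ and $\beta_k^b(1)$.

By (A), the orbits $\beta_k^\sigma$ over $[-2,-1]$ and $[1,2]$ form compact families of regular curves. These families do not depend on $\delta$. Apply the free case of Lemma 1, with $X_0=H_k$ and $w=0$. It steers $\beta_k^a(-2)$ to $x(-1)$ over $[-2,-1]$, and $x(1)$ to $\beta_k^b(2)$ over $[1,2]$, by small controls.

All three pieces are orbits of $H_k$ near their ends. They therefore join into a smooth horizontal arc $\alpha=\alpha_k^{a,b}$, continuous in $(k,a,b)$ and satisfying property 1. If $a=b$, then $x=\beta_k^a$ and both controls vanish. This is property 2.

For small enough choices, $|\tau_k(\alpha(t))-t|<1/4$ on $J$, and $\tau_k\circ\alpha$ has positive derivative outside $[0,\mu]$. This gives property 3 and shows that $\alpha$ is immersed.

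Finally, suppose $\alpha(t)=\alpha(t')$ with $t<t'$. Then $t'-t<1/2$, and $[t,t']$ meets $[0,\mu]$. So $t,t'\in[-1,1]$, contradicting the injectivity of $x$. ∎

## 6. Proof of the theorem

Divide each cell into consecutive intervals $J_0,J_0',\dots,J_m,J_m'$ of four ticks each. These intervals are fixed before we triangulate $K$.

Take the barycentric subdivision of a very fine triangulation of $K$. By Lemma 4 and compactness, we can choose on the closed star of each vertex a switch for every $J_i$ in every cell. By (B), on the stars that meet $\partial K$ we can and do choose the trivial switch $\alpha_k^{a,b}=\gamma_k|_{J_i}$.

Give each vertex the *colour* $i\in\{0,\dots,m\}$ if it is the barycentre of an $i$-simplex. Let $\rho_i:K\to[0,1]$ be the sum of the barycentric coordinates of the vertices of colour $i$. Then $\sum_i\rho_i=1$. The closed stars of the vertices of colour $i$ cover $K$, and two of them meet only where $\rho_i=0$.

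We describe two homotopies, cell by cell. Let $a_0$ be the left end of the cell, and put
$$a_{i+1}=a_i+\rho_i(k)/L.$$
Then $a_{m+1}$ is its right end. Let $\psi_i$ be $\psi$, rescaled to rise from $0$ to $1$ across $J_i'$.

**First homotopy: making a staircase.** Put
$$\sigma_k(t)=a_0+\sum_{i=0}^m(a_{i+1}-a_i)\,\psi_i(t).$$
These functions fit together smoothly from one cell to the next. The loops
$$t\mapsto\beta_k^{(1-\lambda)t+\lambda\sigma_k(t)}(t),\qquad\lambda\in[0,1],$$
are sections of $\tau_k$, and they equal $\gamma_k$ at $\lambda=0$. With $F=H_k$, they give a homotopy in $\mathcal F$. By (B), it is constant over $\partial K$.

At its end, the loop follows the orbit $\beta_k^{a_i}$ over $J_i$ and jumps to $\beta_k^{a_{i+1}}$ over $J_i'$.

**Second homotopy: replacing the jumps by switches.** For $\lambda\in[0,1]$ put $b_i=(1-\lambda)a_i+\lambda a_{i+1}$, and define
$$\widetilde\gamma_{k,\lambda}(t)=
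\begin{cases}
\alpha_k^{a_i,b_i}(t),&t\in J_i,\\[2pt]
\beta_k^{\,b_i+(a_{i+1}-b_i)\psi_i(t)}(t),&t\in J_i'.
\end{cases}$$
On $J_i$ we use the switch of a vertex of colour $i$ whose closed star contains $k$. If there is more than one such vertex, then $\rho_i(k)=0$. In that case $b_i=a_i$, and every choice gives $\beta_k^{a_i}$ by property 2. So the family is well defined and continuous. By property 2 again, it starts at the staircase.

The loops are smooth by property 1. They are embedded, because each piece is embedded and, by property 3, the interiors of different pieces lie over disjoint open intervals of $S^1$.

Let $F$ be the velocity of $\widetilde\gamma_{k,\lambda}$ on each $J_i$, and let $F=H_k$ on each $J_i'$. This field is horizontal, and it is smooth by property 1. The segment from the velocity to $F$ avoids zero: it is constant on $J_i$, and $d\tau_k$ equals $1$ along it on $J_i'$. Thus $[\widetilde\gamma_{k,\lambda},F]$ continues our homotopy in $\mathcal F$. It is constant over $\partial K$, where all the switches are trivial.

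At $\lambda=1$ we have $b_i=a_{i+1}$, so every piece is horizontal and $F$ is the velocity everywhere. Each loop contains an orbit segment over $J_0'$ that is regular by (A), so the loop is regular. The family now lies in $\mathrm{Emb}^r(M,D)$, which proves the theorem. ∎
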